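\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\HS}{\mathrm{HS}}
\begin{document}

\title{The Undamped Dirac Equation in Three-Dimensional Classical Statistical Mechanics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Independent entwined paths give the free Dirac equation in one space dimension, once an exponential decay is divided out. We show that locally interacting entwined paths give the massive Dirac equation in three dimensions, in any smooth electromagnetic field, with no decay to remove. Eight classical bits per site suffice. The solution appears in a single run, at a cost which for static fields is polynomial in the time and the accuracy, and $|\psi|^2$ is the density of missing entropy. If each site carries an internal ring, the Dirac propagator becomes an equilibrium correlation function. We also prove that a homogeneous finite-range Markov gas with uniform equilibrium and a bounded number of bits per site cannot produce a mass.
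\end{abstract}

\section{Introduction}

Two words in the title carry the claim of this paper: `undamped' and `three-dimensional'. Ord \cite{Ord}, building on work with Gualtieri \cite{OG}, found that the charge left by a classical path which runs forward and backward in time obeys the one-dimensional Dirac equation. No formal analytic continuation of the kind used in \cite{GJKS} is needed. He suggested that the same might hold for a free particle in three dimensions, and he gave numerical evidence that the signal survives fluctuations. However, the quantity counted in his model is $e^{-mt}\psi$, so the signal fades within one Compton period.

Later work covers parts of the problem. Chessboard sums and quantum walks extend to three dimensions when the paths carry amplitudes \cite{BB,FJ}. Probabilistic representations by weighted paths now reach nonlinear Dirac equations in one dimension \cite{FIL}. Wetterich \cite{W} identified one-dimensional fermionic theories with probabilistic cellular automata. Topa \cite{Topa} recently built such an automaton with a Dirac cone in three dimensions. Its ensemble propagator is strongly damped, he proves that this is unavoidable in his class of rules, and he leaves open whether his undamped, postselected amplitudes have a probabilistic meaning. Closest in spirit to our construction is the model of Slagle and Preskill \cite{SP}, in which the wavefunction of a set of qubits is a small deviation from a uniform distribution. It uses an extra dimension filled with adjustable stochastic matrices, and its errors are estimated perturbatively and numerically.

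We shall let Ord's pairs interact. The result is a lattice gas with positive local jump rates, whose only observables are counts of unit charges. The Dirac equation describes its small disturbances, as the wave equation describes sound in air. There are two versions, which Table \ref{tab} compares with the original. First we recall what limits independent pairs.

\begin{table}[ht]
\centering\small
\begin{tabular}{lccc}
\hline
 & {\bf Independent pairs} & {\bf Eight-lane gas} & {\bf Ring gas}\\
\hline
Space dimensions & 1 & 3 & 3, with an internal ring\\
External field & none & any smooth field & any smooth field\\
Limiting signal & $e^{-mt}\psi$ & $\psi$ & $\psi$\\
Number of pairs & $p$ & $8N^3$ & $8N^3\ell$, $\ \ell\le N$\\
Time resolved in one run & $O(\log p)$ & $o(N^{1/5})$ & $o(\ell)$\\
\hline
\end{tabular}
\caption{The model of \cite{Ord} and the two gases. The last row refers to static fields.}
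\label{tab}
\end{table}

\section{The Entwined Pair Model}

An entwined pair has one strand running forward in time, with charge $+1$, and one running backward, with charge $-1$. Whenever the strands cross, the charge on each outer envelope changes sign. Let $\phi^1,\phi^2$ be the expected charge densities on one envelope, for the two directions of motion. With $c=\hbar=1$, the continuum equations of \cite{Ord,OM} are
\begin{equation}\label{ord}
\partial_t\phi^1=-\partial_z\phi^1-m\phi^2-m\phi^1,\qquad
\partial_t\phi^2=\partial_z\phi^2+m\phi^1-m\phi^2 .
\end{equation}
Thus $e^{mt}\phi$ solves the Dirac equation.

The factor $e^{mt}$ is expensive. For a single pair, the two charges summed over $z$ form one of the unit vectors $(\pm1,0)$, $(0,\pm1)$. By (\ref{ord}), the mean of this vector from a given initial state has length $e^{-mt}$. The average over $p$ independent pairs therefore has relative mean square error
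\[
(e^{2mt}-1)/p .
\]
Exponentially many pairs are needed to reach time $t$.

Three dimensions bring a second difficulty. The expected charge of a pair is a finite signed measure. The Dirac propagator in three dimensions is not, since it contains the derivative of a delta function on the light cone \cite{Z}. No exponential factor repairs this. We shall therefore fill the lattice with pairs, and let the wave be a slight imbalance of charge which they pass from one to another.

\section{The Entwined Gas Model}

We work in a periodic box and choose the unit of length so that its side is $2\pi$. The equation to be reached is
\begin{equation}\label{dirac}
\partial_t\psi+\sum_{k=1}^3\alpha_k\partial_k\psi+iW\psi=0,\qquad
W=m\beta+V-\boldsymbol\alpha\cdot\mathbf a ,
\end{equation}
where $V(t,x)$ and $\mathbf a(t,x)$ are smooth potentials. Any smooth Hermitian matrix $W(t,x)$ would do equally well. Fix a smooth solution on $0\le t\le T$ with $\int|\psi|^2=1$.

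Identify $\mathbb C^4$ with $\mathbb R^8$ by taking real and imaginary parts. Then $\alpha_1,\alpha_2,\alpha_3,W$ become real symmetric matrices $A_1,A_2,A_3,A_4$, and $-iW$ becomes a real antisymmetric matrix $B$. Equation (\ref{dirac}) has two real forms:
\begin{align}
\partial_tu+\sum_{k=1}^3A_k\partial_ku&=Bu, & u(t,x)&=\psi(t,x);\label{real3}\\
\partial_tu+\sum_{k=1}^4A_k\partial_ku&=0, & u(t,x,\theta)&=e^{i\theta}\psi(t,x).\label{real4}
\end{align}
In the second, $\partial_4=\partial_\theta$, and the phase has become a position on a circle, as in Klein's theory \cite{Klein}. Fix a constant $\kappa$ which exceeds by at least $1$ every absolute row sum of $A_1,\dots,A_4$ and $B$.

The \emph{eight-lane gas} has sites $z=x$ on a cubic lattice of spacing $\eps_1=\eps_2=\eps_3=\eps=2\pi/N$, with $N\ge8$. The \emph{ring gas} has sites $z=(x,\theta)$, where $\theta$ runs over a ring of spacing $\eps_4=2\pi/\ell$ and $8\le\ell\le N$. Write $e_k$ for one lattice step in direction $k$. Every site has eight lanes $a=1,\dots,8$, and each place $i=(z,a)$ holds one entwined pair. Its state $\sigma_i=\sigma_a(z)=\pm1$ is the charge on its right envelope. The total number of pairs is $n$.

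There are two kinds of move. In both gases, neighbouring pairs in a lane \emph{exchange} places. For the bond $b$ from $b^-=(z,a)$ to $b^+=(z+e_k,a)$, put
\[
D_b=\sigma_{b^-}-\sigma_{b^+},\qquad
F_b=\big(A_k[\sigma(z-e_k)+\sigma(z+2e_k)]\big)_a .
\]
The exchange $\sigma\to\sigma^b$ occurs at the rate
\begin{equation}\label{exch}
c_b=\eps_k^{-1}\big(\kappa+\tfrac14D_bF_b\big)\ \ge\ \eps_k^{-1}.
\end{equation}
In the eight-lane gas only, the two strands of a pair may also \emph{cross over}, which reverses $\sigma_i$. For $i=(x,a)$ write $i\pm=(x\pm e_1,a)$. The crossover $\sigma\to\sigma^i$ occurs at the rate
\begin{equation}\label{flip}
c_i=\tfrac12\big(\kappa-\sigma_i\,(B\sigma(x))_a\big)
+2\kappa\,\mathbf 1\{\sigma_{i-}=\sigma_{i+}=-\sigma_i\}\ \ge\ \tfrac12 .
\end{equation}
These rates define a Markov chain, with generator $\cL$. They involve the external field but not the solution $\psi$.

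As in \cite{Ord}, a whole history can be read as one path. Join the two strands of each pair at time $T$. At time $0$, list the pairs cyclically and join the descending strand of each to the ascending strand of the next. This gives a single closed curve, and $\sigma_i(t)$ is the charge it leaves on the right envelope at $i$. The expected number of moves on the curve is $O(nNT)$.

Let us see how charge is transported. Since $D_b^2=2(1-\sigma_{b^-}\sigma_{b^+})$, the current through a bond is exactly
\begin{equation}\label{current}
c_bD_b=\eps_k^{-1}\big(\tfrac12F_b+\kappa D_b-\tfrac12\sigma_{b^-}\sigma_{b^+}F_b\big).
\end{equation}
The indicator in (\ref{flip}) equals $\frac14(1-\sigma_i\sigma_{i-})(1-\sigma_i\sigma_{i+})$, so crossovers change $\sigma_i$ at the mean rate
\begin{equation}\label{source}
-2c_i\sigma_i=(B\sigma(x))_a+\kappa(\sigma_{i-}+\sigma_{i+}-2\sigma_i)-\kappa\,\sigma_{i-}\sigma_i\sigma_{i+}.
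\end{equation}
Each formula has a Dirac term, a diffusion term which vanishes with the lattice spacing, and a cubic term. The first part of (\ref{flip}) alone would produce a decay $-\kappa\sigma_i$ like that in (\ref{ord}). The tendency of a pair to follow its two neighbours cancels this decay.

The exchanges have a further property:
\begin{equation}\label{inv}
\sum_b\big[c_b(\sigma^b)-c_b(\sigma)\big]=0 .
\end{equation}
To see this, let $s_j\in\{\pm1\}^8$ be the successive states along a lattice line in direction $k$. The matrix $A_k$ is constant on that line. The line contributes a multiple of
\[
\sum_j\big(s_j\cdot A_ks_{j-1}-s_{j+1}\cdot A_ks_{j+2}\big)
+\sum_j\big(s_j\cdot A_ks_{j+2}-s_{j+1}\cdot A_ks_{j-1}\big),
\]
and both sums vanish because $A_k$ is symmetric. So the uniform distribution $\lambda$ on the $2^n$ configurations is stationary for the ring gas. We call it the equilibrium state, although detailed balance does not hold. Multi-lane gases with product equilibria were studied in \cite{PS}, and the corresponding Onsager symmetry in \cite{TV}. The combination of fast exchanges with slow flips comes from \cite{DFL}.

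Now choose an amplitude $0<\delta\le1$. Let $u$ be given by (\ref{real3}) for the eight-lane gas and by (\ref{real4}) for the ring gas, and put $h_i(t)=\delta u_a(t,z)$. Let $\nu_t$ be the distribution of independent charges
\[
\nu_t(\sigma)=\prod_i\frac{e^{h_i(t)\sigma_i}}{2\cosh h_i(t)} .
\]
Start the gas from $\nu_0$, and let $\mu_t$ be its true distribution at time $t$. We compare the two by the relative entropy $H(\mu|\nu)=\sum\mu\log(\mu/\nu)$. The initial disturbance has entropy $H(\nu_0|\lambda)$ of order $\delta^2n$, so the relative error is measured by
\[
r(t)=H(\mu_t|\nu_t)\big/(\delta^2n).
\]

Below, $C$ and $c$ denote positive constants which depend only on $\kappa$ and on bounds over $[0,T]$ for the spatial $C^2$ norm of $\psi$ and $C^1$ norm of $W$. For a static field they do not depend on $T$. Indeed, the Dirac Hamiltonian $\mathcal H$ is elliptic, so the conserved quantity $\|\mathcal H^4\psi\|_2+\|\psi\|_2$ bounds the $C^2$ norm of $\psi$.

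\begin{theorem}\label{main}
For $0\le t\le T$ we have $r(t)\le e^{C\gamma t}-1$, where
\[
\gamma=\delta+N^{-3/5}\delta^{-2}\quad\text{(eight-lane gas)},\qquad
\gamma=\delta+\ell^{-1}\quad\text{(ring gas)}.
\]
If $W=0$, the eight-lane gas with its crossovers switched off obeys the same bound with $\gamma=\delta+N^{-1}$.
\end{theorem}

We write $\langle\cdot,\cdot\rangle$ and $|\cdot|$ for the Euclidean product and norm, and regard $u(t)$ as a vector in $\mathbb R^n$.

\begin{corollary}\label{cor}
\emph{(a) One run draws the wavefunction.} Divide the lattice into cells of at least $\mathcal V$ sites, and let $P$ average the charge in each lane over each cell. Then
\[
\frac1n\,\E\big|\delta^{-1}P\sigma(t)-Pu(t)\big|^2\le C\Big(r(t)+\delta^4+\frac1{\mathcal V\delta^2}\Big).
\]
\emph{(b) The propagator is an equilibrium correlation.} For the ring gas started from $\lambda$, let $G_{ij}(t)=\E_\lambda[\sigma_i(t)\sigma_j(0)]$. Then
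\[
\frac1n\big|G(t)u(0)-u(t)\big|^2\le2\big(e^{Ct/\ell}-1\big).
\]
\emph{(c) $|\psi|^2$ is the density of missing entropy.} For a spatial box $\Omega$, let $\Delta_\Omega(t)$ be the amount by which the Shannon entropy of the charges in $\Omega$ falls short of its maximum. Let $\Delta$ be this shortfall for the whole gas at time $0$. Then
\[
\frac{\Delta_\Omega(t)}{\Delta}-\int_\Omega|\psi(t,x)|^2\,dx\ \longrightarrow\ 0\qquad\text{as }\gamma(1+t)\to0 .
\]
\end{corollary}

For example, take the eight-lane gas with $\delta=N^{-1/5}$ and $\mathcal V=N^{3/5}$. The mean square error in (a) is then $O((1+t)N^{-1/5})$ for $t\le N^{1/5}$. For the ring gas with $\ell=N$, $\delta=1/N$ and $\mathcal V=N^3$, it is $O((1+t)/N)$ for $t\le N$. In a static field, the number of moves needed is therefore polynomial in the time and the inverse error. The only normalization is the constant $\delta$, which is fixed when the gas is prepared.

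\section{The Continuum Limit}

We must show that the correlations created by the dynamics do not make the cubic terms in (\ref{current}) and (\ref{source}) important. We use Yau's relative entropy method \cite{Yau}, in the quantitative form due to Jara and Menezes \cite{JM}. Small disturbances of other gases were treated by relative entropy in \cite{Valko,XZ}.

Fix $t$ and write $\E$ for expectation under $\mu=\mu_t$, which has full support. Put
\[
R=H(\mu_t|\nu_t),\qquad \rho_i=\tanh h_i,\qquad \omega_i=\sigma_i-\rho_i .
\]
Under $\nu=\nu_t$ the $\omega_i$ are independent with mean zero. The entropy inequality states that
\begin{equation}\label{ent}
\E f\le s^{-1}\big(R+\log\E_\nu e^{sf}\big)\qquad(s>0).
\end{equation}
Hoeffding's lemma gives $\E_\nu e^{\langle w,\omega\rangle}\le e^{|w|^2/2}$ for every vector $w$. Optimizing in (\ref{ent}) yields
\begin{equation}\label{lin}
|\E\omega|^2\le2R .
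\end{equation}

We also need a quadratic version. Suppose a random vector $X$ satisfies $\E_\nu e^{\langle w,X\rangle}\le e^{C|w|^2}$ for all $w$. Let $\mathsf M$ be a matrix, with operator norm $\|\mathsf M\|$ and Hilbert--Schmidt norm $\|\mathsf M\|_\HS$. With $\xi$ an independent standard Gaussian vector, and for $0\le s\le c\|\mathsf M\|^{-2}$,
\begin{equation}\label{gauss}
\E_\nu e^{s|\mathsf MX|^2}=\E_\xi\E_\nu e^{\sqrt{2s}\langle\xi,\mathsf MX\rangle}
\le\det\big(1-4Cs\,\mathsf M\mathsf M^{\top}\big)^{-1/2}\le e^{4Cs\|\mathsf M\|_\HS^2}.
\end{equation}
By (\ref{ent}), it follows that
\begin{equation}\label{quad}
\E|\mathsf MX|^2\le C\big(\|\mathsf M\|_\HS^2+\|\mathsf M\|^2R\big).
\end{equation}

Finally, the effect of exchanges on $\mu$ is measured by
\[
\Gamma_b=\sum_\sigma\Big(\sqrt{\mu(\sigma^b)}-\sqrt{\mu(\sigma)}\Big)^2,\qquad
\Gamma=\sum_{b\text{ spatial}}\Gamma_b .
\]
If $Y(\sigma^b)=Y(\sigma)$, then $\E[YD_b]=\frac12\sum_\sigma YD_b\,(\mu(\sigma)-\mu(\sigma^b))$. Factoring the difference of squares and using the Cauchy--Schwarz inequality gives
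\begin{equation}\label{parts}
\sum_\sigma|\mu(\sigma^b)-\mu(\sigma)|\le2\sqrt{\Gamma_b},\qquad
|\E[YD_b]|\le2\sqrt{\Gamma_b\,\E Y^2}.
\end{equation}

Our first lemma is an $H$-theorem. It is exact for exchanges and approximate when crossovers are present.

\begin{lemma}\label{H}
Let $\zeta=N^{-3/5}$ if there are crossovers, and $\zeta=0$ otherwise. Then
\[
\frac d{dt}H(\mu_t|\lambda)\le-\frac\Gamma{2\eps}+C\zeta n .
\]
\end{lemma}

\begin{proof}
The derivative is the sum, over all moves $\sigma\to\sigma'$, of $\mu(\sigma)\log(\mu(\sigma')/\mu(\sigma))$ times the rate of the move. For exchanges, use $p\log(q/p)\le q-p-(\sqrt q-\sqrt p)^2$. The terms $q-p$ cancel by (\ref{inv}). By (\ref{exch}), the exchanges therefore contribute at most
\begin{equation}\label{diss}
-\eps^{-1}\Gamma-\eps_4^{-1}\sum_{b\text{ on rings}}\Gamma_b ,
\end{equation}
where the last sum is absent for the eight-lane gas. It remains to bound the contribution of crossovers by $\Gamma/(2\eps)+C\zeta n$.

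Let $L=\lfloor N^{1/5}\rfloor$. For $i=(x,a)$ let $v_i=v_a(x)$ be the mean charge of lane $a$ in the cube $x+\eps\{1,\dots,L\}^3$. This cube contains neither $x$ nor $x\pm e_1$. Apply the inequality $\log y\le ye^{2v_i\sigma_i}-1-2v_i\sigma_i$ to $y=\mu(\sigma^i)/\mu(\sigma)$, and change variables $\sigma\to\sigma^i$ in the first term. The crossovers then contribute at most $\sum_x\E\Phi_x$, where
\[
\Phi_x=\sum_{i=(x,a)}\Big[c_i(\sigma^i)e^{-2v_i\sigma_i}-c_i(\sigma)(1+2v_i\sigma_i)\Big].
\]
Write $\Phi_x$ as a multilinear polynomial in the 24 charges at $x$ and $x\pm e_1$. Its coefficients are bounded Lipschitz functions of $v(x)\in[-1,1]^8$.

We replace these charges, one at a time, by the corresponding averages $v_a(x)$, as in the one-block estimate of \cite{GPV}. Replacing a charge $\sigma_j$ changes the expectation by an average of terms $\E[g\,(\sigma_j-\sigma_{j'})]$, with $j'$ in the cube and in the same lane as $j$. Here $g$ is bounded, and it changes by $O(L^{-3})$ when $\sigma_j$ and $\sigma_{j'}$ are transposed. Antisymmetrizing under this transposition gives
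\[
\big|\E[g\,(\sigma_j-\sigma_{j'})]\big|\le CL^{-3}+C\sum_\sigma|\mu(\sigma^{jj'})-\mu(\sigma)| .
\]
The transposition is a product of exchanges along a path of length $O(L)$, with each bond used at most twice. Choose the paths for different $x$ to be translates of one another. By (\ref{parts}), the total error from all replacements is at most
\[
CnL^{-3}+CL\sum_b\sqrt{\Gamma_b}\ \le\ \frac\Gamma{2\eps}+Cn\big(L^{-3}+\eps L^2\big)\ \le\ \frac\Gamma{2\eps}+C\zeta n .
\]

After the replacements, $\Phi_x$ has become its expectation over independent charges with means $v_a=v_a(x)$, the $v_a$ being held fixed. We show that this is never positive. Since $B_{aa}=0$, the mean crossover rates in lane $a$, given $\sigma_i=\mp1$, are
\[
c_\pm=\kappa\big(1\pm v_a+\tfrac12v_a^2\big)\pm\tfrac12(Bv)_a .
\]
With $f(v)=v\cosh v-\sinh v$, lane $a$ contributes
\begin{align*}
&\frac{1+v_a}2\big[c_+e^{-2v_a}-c_-(1+2v_a)\big]+\frac{1-v_a}2\big[c_-e^{2v_a}-c_+(1-2v_a)\big]\\
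&\qquad=f(v_a)\big(c_+e^{-v_a}-c_-e^{v_a}\big)+v_a(Bv)_a-\kappa v_a^4 .
\end{align*}
For $v\ge0$ we have $f(v)\ge0$ and $(1+v+v^2/2)e^{-v}\le1\le(1-v+v^2/2)e^{v}$. The part of the first term proportional to $\kappa$ is even in $v_a$, and so it is nonpositive. The rest of that term is $(Bv)_af(v_a)\cosh v_a$, and $|f(v)\cosh v|\le|v|^3$ on $[-1,1]$. Also $\sum_av_a(Bv)_a=0$. The sum over lanes is thus at most
\[
\sum_{a,a'}|B_{aa'}|\,|v_a|^3|v_{a'}|-\kappa\sum_av_a^4
\le\sum_{a,a'}|B_{aa'}|\,\frac{3v_a^4+v_{a'}^4}4-\kappa\sum_av_a^4\le0 .\qedhere
\]
\end{proof}

The second lemma uses the remaining dissipation to control correlations. Write $\omega_S=\prod_{i\in S}\omega_i$.

\begin{lemma}\label{U}
Let $U=\sum_Sg_S\,\omega_S$, where $|g_S|\le C\delta$ and $S$ runs over sets of two or three places whose sites lie within three lattice steps of one another. Then
\[
\E U\le\frac\Gamma{2\eps}+C(\delta+\eps)(R+\delta^2n).
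\]
\end{lemma}

\begin{proof}
Following \cite{JM}, we spread one factor of each product over many sites along a flow. We use the flow given by P\'olya's urn \cite{LP}. Let $L=\lfloor\min(N/2,1/\delta)\rfloor$. Run a walk of $L$ steps in $\mathbb Z_{\ge0}^3$ from the origin, which from $y$ increases coordinate $k$ with probability $(y_k+1)/(y_1+y_2+y_3+3)$. By induction, its position after $j$ steps is uniform on the $(j+1)(j+2)/2$ points with coordinate sum $j$. Let $\varphi(e)$ be the probability that it uses the edge $e$, and let $q(y)$ be the probability that it ends at $y$. Then
\begin{equation}\label{flow}
\sum\varphi=L,\quad \sum\varphi^2\le\sum_{j\ge0}\frac2{(j+1)(j+2)}=2,\quad \sum q=1,\quad \sum q^2\le\frac2{L^2}.
\end{equation}

In each $S$ choose a place $i(S)$ with the largest value of $x_1+x_2+x_3$, measured in local coordinates. Put $S'=S\setminus\{i(S)\}$ and $X_S=\omega_{S'}$. Start the walk at $i(S)$, keeping the lane and the ring position fixed. It never meets $S'$, because it increases the coordinate sum and $L+3<N$. Telescoping $\omega_{i(S)}$ along the walk and averaging gives
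\[
U=\sum_{b\text{ spatial}}Y_b\,(\omega_{b^-}-\omega_{b^+})+Z,\qquad Y=\mathsf TX,\qquad Z=\langle\omega,\mathsf QX\rangle,
\]
where $\mathsf T_{bS}=g_S\,\varphi(b-i(S))$ and $\mathsf Q_{jS}=g_S\,q(j-i(S))$. The function $Y_b$ does not involve the charges at $b^\pm$, and $\mathsf Q_{jS}=0$ for $j\in S'$.

Each place belongs to boundedly many sets $S$. Bounding operator norms by row and column sums, we obtain from (\ref{flow})
\[
\|\mathsf T\|\le C\delta L,\quad \|\mathsf T\|_\HS^2\le C\delta^2n,\quad
\|\mathsf Q\|\le C\delta,\quad \|\mathsf Q\|_\HS^2\le C\delta^2n/L^2 .
\]
The sets $S$ can also be divided into boundedly many classes of mutually disjoint sets. Within a class, the $X_S$ are bounded, independent and of mean zero under $\nu$. H\"older's inequality and Hoeffding's lemma give $\E_\nu e^{\langle w,X\rangle}\le e^{C|w|^2}$, so (\ref{gauss}) and (\ref{quad}) apply to $X$.

Since $\omega_{b^-}-\omega_{b^+}=D_b+O(\delta\eps)$, the estimates (\ref{parts}) and (\ref{quad}) give
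\begin{equation}\label{Y}
\E\sum_bY_b(\omega_{b^-}-\omega_{b^+})\le\frac\Gamma{2\eps}+C\eps\,\E|Y|^2+C\eps\delta^2n
\le\frac\Gamma{2\eps}+C\eps\delta^2(n+L^2R).
\end{equation}

For $Z$ we use the decoupling argument of \cite{RV}. Let $I$ be a random set containing each place independently with probability $\frac12$. Let $\mathsf Q_I$ be $\mathsf Q$ with column $S$ multiplied by $2^{|S|}\mathbf 1\{S'\subset I\}$. Then $Z$ is the average over $I$ of $Z_I=\sum_{j\notin I}\omega_j(\mathsf Q_IX)_j$. The vector $\mathsf Q_IX$ depends only on the charges in $I$. Integrating first over the other charges, and then using (\ref{gauss}), we find
\[
\E_\nu e^{sZ_I}\le\E_\nu e^{s^2|\mathsf Q_IX|^2/2}\le e^{Cs^2\delta^2n/L^2}\qquad(0<s\le c/\delta).
\]
By Jensen's inequality the same bound holds for $Z$. Optimizing (\ref{ent}) over this range of $s$ gives
\begin{equation}\label{Zb}
\E Z\le C\delta R+C\delta\sqrt{nR}/L .
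\end{equation}
Add (\ref{Y}) and (\ref{Zb}), and use $\delta L\le1$, $\ 1/L\le C(\delta+\eps)$ and $2\delta\sqrt{nR}\le R+\delta^2n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Differentiating $R=H(\mu|\lambda)-\E\langle h,\sigma\rangle+\sum_i\log\cosh h_i$ gives
\begin{equation}\label{Rdot}
R'=\frac d{dt}H(\mu|\lambda)-\E\,\cL\langle h,\sigma\rangle-\E\langle\partial_th,\omega\rangle .
\end{equation}
Let $\eta$ be the largest lattice spacing of the gas, and let $\nabla_kh(z)=(h(z+e_k)-h(z))/\eps_k$. Exchanges contribute $\sum_b(h_{b^+}-h_{b^-})c_bD_b$ to $\cL\langle h,\sigma\rangle$. By (\ref{current}), the coefficient of $\sigma(z)$ in the linear part of this sum is
\[
\sum_k\Big(\tfrac12A_k\big[\nabla_kh(z+e_k)+\nabla_kh(z-2e_k)\big]+\kappa\big[\nabla_kh(z)-\nabla_kh(z-e_k)\big]\Big),
\]
which equals $\sum_kA_k\partial_kh+O(\delta\eta)$. By (\ref{source}) and the antisymmetry of $B$, crossovers add $-Bh+O(\delta\eps^2)$ to the coefficient. The Dirac equation, in the form (\ref{real3}) or (\ref{real4}), now gives
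\[
\cL\langle h,\sigma\rangle=-\langle\partial_th,\sigma\rangle-\langle w,\sigma\rangle-K(\sigma),\qquad |w_i|\le C\delta\eta .
\]
Here $K$ collects the cubic terms. Each is a product of three distinct charges within three steps of one another, with a coefficient $O(\delta)$. The last two terms of (\ref{Rdot}) therefore add up to
\[
\langle\partial_th,\rho\rangle+\E\langle w,\sigma\rangle+\E K .
\]

We have $\rho_i=h_i+O(\delta^3)$. Moreover $h\cdot\partial_th=-\frac12\sum_k\partial_k(h\cdot A_kh)$ has integral zero, so its lattice sum is $O(\delta^2\eta n)$. Hence $\langle\partial_th,\rho\rangle=O(\delta^2(\eta+\delta^2)n)$.

In $\langle w,\sigma\rangle+K$ substitute $\sigma=\rho+\omega$. This produces a constant $O(\delta^2(\eta+\delta^2)n)$, a linear form in $\omega$ with coefficients $O(\delta(\eta+\delta^2))$, and a polynomial $U$ of the kind in Lemma \ref{U}. By (\ref{lin}), the linear form has expectation at most $C(\eta+\delta^2)\delta\sqrt{nR}$. When Lemmas \ref{H} and \ref{U} are inserted in (\ref{Rdot}), the terms in $\Gamma$ cancel, and
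\[
R'\le C(\delta+\eta)(R+\delta^2n)+C\zeta n .
\]
In each of the three cases this says $r'\le C\gamma(1+r)$. Since $r(0)=0$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(a) The map $P$ is an orthogonal projection of rank at most $n/\mathcal V$. So (\ref{quad}) gives $\E|P\omega|^2\le C(n/\mathcal V+R)$. Also $\rho_i=\delta u_i+O(\delta^3)$.

(b) By (\ref{lin}), $n^{-1}|\delta^{-1}\E\sigma(t)-\delta^{-1}\rho(t)|^2\le2r(t)$. Let $\delta\to0$ on a fixed lattice. We have $\nu_0/\lambda=1+\delta\langle u(0),\sigma\rangle+O(\delta^2)$, and $\lambda$ is stationary. Hence $\delta^{-1}\E\sigma(t)\to G(t)u(0)$, while $\delta^{-1}\rho(t)\to u(t)$ and $\gamma\to1/\ell$.

(c) With a subscript $\Omega$ denoting restriction to the charges in $\Omega$,
\[
\Delta_\Omega=H(\mu_\Omega|\lambda_\Omega)
=H(\mu_\Omega|\nu_\Omega)+\E\langle h_\Omega,\omega_\Omega\rangle+\sum_{i\in\Omega}(h_i\rho_i-\log\cosh h_i).
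\]
The first term on the right lies between $0$ and $R$. The second is $O(\delta\sqrt{nR})$ by (\ref{lin}). Each summand in the third is $h_i^2/2+O(\delta^4)$. Since $\sum_au_a(t,z)^2=|\psi(t,x)|^2$ in both gases,
\[
\frac{\Delta_\Omega(t)}{\delta^2n}=\frac1{16(2\pi)^3}\int_\Omega|\psi(t,x)|^2dx+O\big(r+\sqrt r+\delta^2+\eps\big).
\]
Divide by the same formula for the whole box at $t=0$.
\end{proof}

\section{The Cost of a Mass}

For $W=0$, exchanges alone give the Dirac equation, with eight bits per site and a uniform equilibrium. To obtain a mass we gave up one of these two features. The eight-lane gas does not preserve $\lambda$, and the ring gas needs $\ell\to\infty$, however slowly. We now show that one of them had to go.

Consider any continuous-time gas on the periodic $N^3$ lattice with a fixed number of bits per site and a fixed range. A move $\tau$ replaces one pattern on a fixed block of sites by another. Each translate of $\tau$ occurs at a constant rate $c_\tau\ge0$, which may depend on $N$ in any way. Let $w$ be a fixed complex function of the bits at one site, with mean zero and $\E_\lambda|w|^2=1$, and put $M=\sum_xw(\sigma(x))$.

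A Dirac particle at rest has $\psi_1(t)=e^{-imt}\psi_1(0)$ when $\beta=\mathrm{diag}(1,1,-1,-1)$. If the equilibrium correlations reproduced its propagator, the observable $w$ representing $\psi_1$ would satisfy
\begin{equation}\label{osc}
N^{-3}\,\E_\lambda\big[M(t)\overline{M(0)}\big]\ \longrightarrow\ e^{-imt}\qquad(N\to\infty).
\end{equation}

\begin{theorem}\label{nogo}
If $\lambda$ is stationary for every $N$, and (\ref{osc}) holds for all $t$ in an interval $[0,T]$ with $T>0$, then $m=0$.
\end{theorem}

\begin{proof}
Use the inner product $(f,g)=N^{-3}\E_\lambda f\bar g$, for which $\|M\|=1$. The sum of all translates of a fixed local function of mean zero has bounded norm, because distant translates are independent.

Let $f_t=e^{t\cL}M$. Stationarity gives $\|f_t\|\le1$, so (\ref{osc}) implies that $g_t=f_t-e^{-imt}M$ tends to zero in norm. Let $\nabla_\tau f$ be the change of $f$ under the move $\tau$ at the origin, taken to be zero where the move does not apply. By stationarity and translation invariance,
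\begin{equation}\label{loss}
\sum_\tau c_\tau\int_0^T\E_\lambda|\nabla_\tau f_t|^2\,dt=1-\|f_T\|^2\ \longrightarrow\ 0 .
\end{equation}

The function $\phi_\tau=\nabla_\tau M$ is local and does not depend on $N$. The same is true of $\nabla_\tau^*\phi_\tau$, where the adjoint is taken in $L^2(\lambda)$, and this function has mean zero. Let $\chi_\tau$ be the sum of its translates. Since $g_t$ is translation invariant,
\[
\E_\lambda\big[\nabla_\tau g_t\;\overline{\phi_\tau}\big]=(g_t,\chi_\tau)\ \longrightarrow\ 0 .
\]
The Cauchy--Schwarz inequality then gives $\liminf\E_\lambda|\nabla_\tau f_t|^2\ge\E_\lambda|\phi_\tau|^2$ for each $t$. By Fatou's lemma and (\ref{loss}), $c_\tau\to0$ for every move with $\phi_\tau\ne0$.

Now $\cL M$ has mean zero, so it is the sum of the translates of $\sum_\tau c_\tau(\phi_\tau-\E_\lambda\phi_\tau)$. There are finitely many moves, and hence $\|\cL M\|\to0$. It follows that $\|f_t-M\|\le t\|\cL M\|\to0$. Thus $e^{-imt}=1$ throughout $[0,T]$.
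\end{proof}

For the ring gas, the size of the ring determines how long the wave lasts. In a static field and with $\delta\le1/\ell$, Theorem \ref{main} gives the Dirac equation for all times $o(\ell)$. This range cannot be improved in order.

\begin{proposition}
Consider the ring gas in a static field, with $N$ large. If $|\delta^{-1}\E\sigma(t)-u(t)|\le\frac12|u(t)|$ throughout $[0,T]$, then $T\le C\ell$.
\end{proposition}

\begin{proof}
Let $\Pi$ be the orthogonal projection which subtracts the average around each ring, lane by lane. Then $\Pi u=u$ and $|u|^2\ge cn$, so the hypothesis gives $|\Pi\,\E\sigma|^2\ge c\delta^2n$. The Poincar\'e inequality on a ring, followed by (\ref{parts}) with $Y=1$ and then (\ref{diss}), gives
\[
|\Pi\,\E\sigma|^2\le C\ell^2\sum_{b\text{ on rings}}(\E D_b)^2\le C\ell^2\sum_{b\text{ on rings}}\Gamma_b\le-C\ell\,\frac d{dt}H(\mu_t|\lambda).
\]
Integrate over $[0,T]$ and use $H(\mu_0|\lambda)\le C\delta^2n$.
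\end{proof}

\section{Discussion}

Ord asked whether the Dirac equation in three dimensions can be reached by classical counting, and whether the signal survives the fluctuations of a single path. For interacting pairs, Theorem \ref{main} and its corollary answer yes to both questions, and they include external fields. The interaction also removes the exponential decay, and with it the exponential cost of sampling.

Several algebraic features of the equation now have statistical meanings. The Hermiticity of the $\alpha_k$ and of $W$ is what makes all configurations of the ring gas equally likely in equilibrium. The squared norm of the wavefunction is proportional to the entropy that the gas lacks. Unitarity says that a long, weak wave produces no entropy in the limit, and the continuity equation for $|\psi|^2$ describes how the missing entropy moves.

The result has limits. It concerns smooth one-particle wavefunctions, carried at small amplitude. The strands hop rather than travel along light rays, so Lorentz invariance belongs only to the limiting equation. The Dirac matrices enter through the choice of rates, and in the eight-lane gas the two parts of the crossover rate are matched by design. We do not claim that the exponent $1/5$ is the best possible. Finally, Corollary \ref{cor}(c) identifies $|\psi|^2$ with an entropy density. It does not derive the measurement postulates, whose place in this classical setting remains open.

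\end{document}
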